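\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd,graphicx}

\newcommand{\intern}{\mathit{int}}
\newcommand{\call}{\mathit{call}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\spawn}{\mathit{spawn}}
\newcommand{\Succ}{\mathit{succ}}
\newcommand{\fp}{\mathit{fp}}
\newcommand{\val}{\mathit{val}}
\newcommand{\at}{\mathit{at}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\EXPTIME}{\mathsf{EXPTIME}}
\newcommand{\PTIME}{\mathsf{PTIME}}

\begin{document}

\title{A Direct Decision Procedure for the Navigation Logic of Dynamic Pushdown Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Decision Procedure for the Navigation Logic}
\institute{}
\maketitle

\begin{abstract}
Navigation Temporal Logic (NTL) is a fixpoint logic for recursive programs that create threads dynamically.
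Lakenbrink, M\"uller-Olm, Ohrem and Gutsfeld used two-way alternating tree automata to prove that its model checking and satisfiability problems are $\EXPTIME$-complete and that model checking a fixed formula takes polynomial time.
We give a short direct proof of these results.
Both the truth of a formula and the termination of calls are certified by local comparisons between ordinals.
Whether such ordinals exist is decided by one finite parity game on their order types.
The proof needs neither tree automata nor a determinisation theorem.
\end{abstract}

\section{Introduction}

Model checking a recursive program means reasoning about an unbounded call stack.
For a single thread, pushdown systems can be checked in exponential time against LTL \cite{BEM} and against CaRet \cite{AEM}, whose operators follow calls and returns.
Dynamic Pushdown Networks (DPNs) \cite{BMT} also let a thread start new threads.
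For this model, Lakenbrink, M\"uller-Olm, Ohrem and Gutsfeld \cite{LMOG} introduced the fixpoint logic NTL.
Its formulae can move forwards and backwards in a thread, skip a call, go to the caller, and pass between a thread and the position that spawned it.
Their main result is that model checking and satisfiability for NTL are $\EXPTIME$-complete, with model checking in $\PTIME$ for every fixed formula.

Their proof encodes executions as trees and verifies three tree automata, one each for the encoding, the formula and the DPN.
The automaton for the formula is two-way and alternating.
It is made nondeterministic by Vardi's theorem \cite{Vardi}, which rests on positional strategies in infinite games, summaries of detours and the determinisation of $\omega$-automata \cite{Safra}.
Theorems on intersection, emptiness and regular trees complete the argument.
We know of no other proof.

In this paper, we show that this machinery can be left out.
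A fixpoint formula is true iff there are ordinals satisfying certain local inequalities, and the only global obstacle to their existence is an infinite descending chain.
Such a chain may continue in many ways at each step, which is why one usually determinises.
If we guess the \emph{total} order of the few ordinals visible at each step, however, there is a best continuation: the largest next value that does not exceed the current one.
These greedy chains can be monitored with a single list.

\textbf{Contributions and structure of the paper.}
After fixing notation (Section~\ref{sec:prelim}), we recall NTL and the ordinal certificates for fixpoint formulae (Section~\ref{sec:logic}).
We then describe the executions of a DPN as derivations of a grammar (Section~\ref{sec:deriv}).
Our main contribution is a game that decides whether some derivation of a grammar can be labelled with ordinals obeying given local comparisons (Section~\ref{sec:game}).
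In Section~\ref{sec:main}, this game yields the upper bounds for model checking and satisfiability, as well as the equivalence of the two satisfiability problems of \cite{LMOG}.
A single reduction gives all lower bounds.
Section~\ref{sec:concl} concludes.
The only algorithmic result needed for the upper bounds is the solution of finite parity games, and no lemma of \cite{LMOG} is used.
The appendix proves the classical lemma on certificates in the form we need.

\textbf{Related work.}
Our derivations come from the textbook translation of pushdown automata into grammars and have the shape of the execution trees of \cite{LMOG}.
The construction of a DPN from a regular tree is also taken from \cite{LMOG}.
The certificates are the signatures of Streett and Emerson \cite{SE}; see also \cite{Wal,Jur}.
Abstracting register values by order types and studying the resulting chains is standard for constraint LTL and register automata \cite{DD,EFK,DQ}.
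In particular, \cite{EFK} passes from two-way to one-way chains and detects the latter by determinisation.
Ben-Amram \cite{BA} simplifies termination analysis by splitting states according to the total order of the variables.
Our list is the ordering of merging runs by age used by Esparza et al.\ \cite{EKRS} for limit-deterministic automata.
Hausmann et al.\ \cite{HSD} applied that ordering to the weakly aconjunctive fragment of the $\mu$-calculus.
Kupferman and Vardi \cite{KV} avoid Safra's construction in their algorithms, but use it to prove them correct.
What we add is that guessing the order type of the signatures makes such a list sufficient for unrestricted fixpoint formulae, backward modalities included.

\section{Preliminaries}\label{sec:prelim}

The definitions concerning DPNs and NTL are those of \cite{LMOG}.
We identify isomorphic graphs.

\textbf{Grammars.}
A \emph{grammar} has finitely many symbols, a start symbol and finitely many productions $A\to A_1\dots A_j$ with $0\le j\le2$.
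A \emph{derivation} is a finite or infinite ordered tree in which each node carries a symbol and a production for that symbol.
The root carries the start symbol, and the children of a node carry the symbols on the right of its production.
A derivation is \emph{regular} if it has finitely many distinct subtrees.

\textbf{Parity games.}
Eve and Adam move along the edges of a finite graph, each vertex of which belongs to one of them.
Every move has a priority in $\{1,\dots,d\}$.
A player who cannot move loses.
Eve wins an infinite play iff the least priority that occurs infinitely often is even.

\begin{proposition}[\cite{EJ,Zie}]\label{prop:parity}
In a parity game of size $N$ with a given initial vertex, the winner can be computed in time $N^{O(d)}$.
The winner has a positional winning strategy, that is, one depending only on the current vertex.
\end{proposition}

\textbf{Execution graphs.}
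An \emph{execution graph} $G$ is a possibly infinite tree with nodes $V$, root $v_0$ and a set $l(x)$ of atomic propositions at each node $x$.
Its edges are labelled $\intern$, $\call$, $\ret$ or $\spawn$.
A node has either no outgoing edge, or a single one labelled $\intern$, $\call$ or $\ret$, or two labelled $\intern$ and $\spawn$.
A \emph{thread} is a maximal path without $\spawn$-edges.
We require that returns do not outnumber calls on any prefix of a thread.
If a $\call$-edge leaves $x$, we write $x\curvearrowright z$ for the first later node $z$ of the thread, if any, such that the path from $x$ to $z$ has equally many calls and returns.
This \emph{nesting relation} is not counted among the edges.

\textbf{Successor functions.}
There are six partial functions $\Succ_f$ on $V$.
The next and the previous node of the thread of $x$ are $\Succ_g(x)$ and $\Succ_\uparrow(x)$.
The \emph{abstract successor} $\Succ_a(x)$ is the node $y$ with $x\to^\intern y$ or $x\curvearrowright y$.
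The \emph{caller} $\Succ_-(x)$ is the node from whose $\call$-successor $x$ is reached by zero or more abstract successor steps.
Finally, $\Succ_c(x)$ is the $\spawn$-successor of $x$, and $\Succ_p(x)$ is the node whose $\spawn$-successor starts the thread of $x$.

\textbf{Dynamic Pushdown Networks.}
A DPN $\M=(S,s_0,\gamma_0,\Delta,L)$ has finite sets $S$ of control locations, $\Gamma$ of stack symbols and $\Delta$ of rules.
The labelling $L$ maps $S\times\Gamma$ to sets of propositions.
A rule for $s\gamma$ acts on a configuration $(s,\gamma w)$, where $w\in\Gamma^*\bot$, as follows:
\[
\begin{array}{l@{\qquad}l}
s\gamma\to s'\gamma' & \text{an $\intern$-edge to }(s',\gamma'w),\\
s\gamma\to s'\gamma'\triangleright s''\gamma'' & \text{the same, and a $\spawn$-edge to }(s'',\gamma''\bot),\\
s\gamma\to s'\gamma'\gamma'' & \text{a $\call$-edge to }(s',\gamma'\gamma''w),\\
s\gamma\to s' & \text{a $\ret$-edge to }(s',w).
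\end{array}
\]
An execution graph belongs to $\sem\M$ if its nodes can be given configurations, with $(s_0,\gamma_0\bot)$ at $v_0$, such that the following holds at every node $x$ with configuration $(s,\gamma w)$.
The label $l(x)$ is $L(s,\gamma)$, and either the edges leaving $x$ arise from one rule, or there are no such edges and no rule for $s\gamma$.

\section{The Navigation Logic and Its Signatures}\label{sec:logic}

\textbf{Syntax and semantics.}
NTL formulae in positive normal form are given by
\[
\psi::=\mathit{ap}\mid\lnot\mathit{ap}\mid X\mid\psi\lor\psi\mid\psi\land\psi\mid\bigcirc^f\psi\mid\bigcirc^{\bar f}\psi\mid\mu X.\psi\mid\nu X.\psi,
\]
where $f\in\{g,\uparrow,a,-,p,c\}$.
Under a valuation $\mathcal V$ of the variables by sets of nodes, $\psi$ denotes a set $\sem\psi_{\mathcal V}\subseteq V$.
The formula $\bigcirc^f\psi$ holds at $x$ iff $\Succ_f(x)$ is defined and satisfies $\psi$.
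Its dual $\bigcirc^{\bar f}\psi$ holds in addition where $\Succ_f(x)$ is undefined.
Literals and connectives have their usual meaning, and $\mu$ and $\nu$ denote least and greatest fixpoints.

Input formulae $\varphi$ are closed, and each variable $X$ is bound by a unique subformula $\fp(X)$.
The size $|\varphi|$ counts distinct subformulae.
General negation is allowed if each $X$ lies under an even number of negations inside $\fp(X)$.
It is removed at linear cost by keeping a positive and a dual copy of every subformula and variable.

We write $G\models\varphi$ if $\varphi$ holds at $v_0$, and $\M\models\varphi$ if $G\models\varphi$ for all $G\in\sem\M$.
There are three decision problems:
\begin{itemize}
\item \emph{Model checking:} given $\M$ and $\varphi$, decide whether $\M\models\varphi$.
\item \emph{Graph satisfiability:} given $\varphi$, decide whether $G\models\varphi$ for some $G$.
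\item \emph{DPN satisfiability:} given $\varphi$, decide whether $\M\models\varphi$ for some $\M$ with $\sem\M\ne\emptyset$.
\end{itemize}
In \cite{LMOG}, $\sem\M\ne\emptyset$ is taken to hold for all DPNs.
We state it explicitly because a DPN whose only rule pops the initial symbol generates no graph and would satisfy every formula.

\textbf{Signatures.}
Fix $\varphi$ in positive normal form.
Number its variables $X_1,\dots,X_m$ by decreasing size of $\fp(X_i)$, and let $\psi_i$ be the body of $\fp(X_i)$.
The free variables of $\psi_i$ are then among $X_1,\dots,X_i$.
Let $\Phi$ consist of the subformulae and variables of $\varphi$.

A \emph{signature} is an $m$-tuple of ordinals or the symbol $\infty$.
For $0\le i\le m$, the relations $\le_i$ and $<_i$ compare the first $i$ entries of tuples lexicographically and put $\infty$ strictly above all tuples.
We write $\le$ for $\le_m$.
A \emph{table} maps $\Phi$ to signatures, and a \emph{marking} of $G$ gives each node $x$ a table $\sigma_x$.
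A marking is \emph{valid} if the following conditions hold whenever $\alpha=\sigma_x(\psi)\ne\infty$:
\[
\begin{array}{l@{\qquad}l}
\psi\text{ a literal} & \psi\text{ holds at }x,\\
\psi=\chi\lor\chi' & \sigma_x(\chi)\le\alpha\text{ or }\sigma_x(\chi')\le\alpha,\\
\psi=\chi\land\chi' & \sigma_x(\chi)\le\alpha\text{ and }\sigma_x(\chi')\le\alpha,\\
\psi=\bigcirc^f\chi & y=\Succ_f(x)\text{ is defined and }\sigma_y(\chi)\le\alpha,\\
\psi=\bigcirc^{\bar f}\chi & y=\Succ_f(x)\text{ is undefined or }\sigma_y(\chi)\le\alpha,\\
\psi=\fp(X_i) & \sigma_x(X_i)\le_{i-1}\alpha,\\
\psi=X_i & \sigma_x(\psi_i)\le_i\alpha,\text{ strictly if $X_i$ is bound by }\mu.
\end{array}
\]

\begin{lemma}\label{lem:sig}
$G\models\varphi$ iff $G$ has a valid marking with $\sigma_{v_0}(\varphi)\ne\infty$.
\end{lemma}

This is the signature argument of \cite{SE}, and it uses nothing about execution graphs.
Appendix~\ref{app} contains the proof.

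\section{From Graph Semantics to Derivations}\label{sec:deriv}

The conditions for a valid marking may relate nodes that are far apart in $G$.
We now generate $G$ in such a way that three pointers per node give access to all distant nodes that matter.

\textbf{A grammar for DPNs.}
The grammar $\Gr_\M$ has symbols $[s,\gamma,q]$ with $s\in S$, $\gamma\in\Gamma$ and $q\in S\cup\{*\}$, and start symbol $[s_0,\gamma_0,*]$.
The entry $q$ predicts the control location in which the current procedure returns, and $*$ predicts that it never returns.
Table~\ref{tab} lists the productions.
Each production remembers the row and the rule it comes from.
A node of a derivation is \emph{returning} if its entry $q$ is not $*$.
A derivation is \emph{proper} if it has no infinite downward path of returning nodes.

\begin{table}[t]
\caption{Productions at a node $x$ with children $y,z$ and pointers $(\kappa,\rho,\pi)$. Here $q\in S\cup\{*\}$ and $r\in S$. A dash is an undefined pointer.}\label{tab}
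\centering
\resizebox{\textwidth}{!}{$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c@{\quad}l@{\quad}l@{\quad}l@{\quad}l@{\quad}l}
\hline
&\text{rule}&\text{production}&\text{relations in }G(t)&\text{pointers of }y&\text{pointers of }z\\
\hline
\text{(I)}&s\gamma\to s'\gamma'&[s,\gamma,q]\to[s',\gamma',q]&x\to^\intern y&(\kappa,\rho,\pi)&\\
\text{(S)}&s\gamma\to s'\gamma'\triangleright s''\gamma''&[s,\gamma,q]\to[s',\gamma',q]\,[s'',\gamma'',*]&x\to^\intern y,\ x\to^\spawn z&(\kappa,\rho,\pi)&(-,-,x)\\
\text{(M)}&s\gamma\to s'\gamma'\gamma''&[s,\gamma,q]\to[s',\gamma',r]\,[r,\gamma'',q]&x\to^\call y,\ x\curvearrowright z&(x,z,\pi)&(\kappa,\rho,\pi)\\
\text{(P)}&s\gamma\to s'\gamma'\gamma''&[s,\gamma,*]\to[s',\gamma',*]&x\to^\call y&(x,-,\pi)&\\
\text{(R)}&s\gamma\to r&[s,\gamma,r]\to\varepsilon&x\to^\ret\rho&&\\
\text{(E)}&\text{none for }s\gamma&[s,\gamma,*]\to\varepsilon&&&\\
\hline
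\end{array}$}
\end{table}

\textbf{The graph of a derivation.}
The last two columns of the table define pointers $\kappa(x)$, $\rho(x)$ and $\pi(x)$ from the root downwards, all three being undefined at the root.
They stand for the caller, the return point and the spawning node.
Note that $\rho(x)$ is defined iff $x$ is returning.
The graph $G(t)$ of a derivation $t$ has the nodes of $t$, the relations shown in the table, and the label $L(s,\gamma)$ at nodes with symbol $[s,\gamma,q]$.

\begin{lemma}\label{lem:deriv}
$\sem\M=\{G(t)\mid t\text{ is a proper derivation of }\Gr_\M\}$.
For proper $t$, we have $\Succ_-=\kappa$ and $\Succ_p=\pi$ in $G(t)$.
\end{lemma}

\begin{proof}
Let $t$ be proper.
The \emph{segment} of a returning node $x$ is the set of nodes on downward paths of returning nodes from $x$.
It is finite by K\"onig's lemma.
Call a word of edge labels \emph{balanced} if it has equally many calls and returns and no prefix has more returns than calls.
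We claim that the non-$\spawn$ edges lead from $x$ once through its segment and then to $\rho(x)$, along a word $b\cdot\ret$ with $b$ balanced.
This follows by induction on the size of the segment.
It is clear for (R).
For (I) and (S), put an $\intern$-edge before the path from $y$.
For (M), concatenate the $\call$-edge, the path from $y$ to $\rho(y)=z$, and the path from $z$ to $\rho(z)=\rho(x)$.

At every (M)-node $x$, a path labelled $\call\cdot b\cdot\ret$ therefore leads to $z$.
So $z$ is the matching return of $x$, and all nodes are reachable from the root.
An edge into $z$ must start in the segment of $y$, so the last edge of this path is the only one.
Every other non-root node has just the edge from the node above it in $t$.
Hence $G(t)$ is a tree.
From a non-returning node, a thread either ends or reaches another non-returning node along $\intern$, $\call$ or $\call\cdot b\cdot\ret$.
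Counted from such a node, returns thus never outnumber calls.
This applies to the first node of each thread, and it also shows that the calls in (P) have no matching return.
So $G(t)$ is an execution graph.
The pointer $\kappa$ is set at calls, cleared at the start of a thread and inherited exactly along abstract successors, so $\kappa=\Succ_-$.
The pointer $\pi$ is set at spawns and inherited within threads, so $\pi=\Succ_p$.

Give each node the control location in its symbol, and give the root the stack $\gamma_0\bot$.
If $x$ has stack $\gamma w$, give $z$ in (M) the stack $\gamma''w$, and give every other child the stack prescribed by the rule.
By induction from the root, if $x$ has symbol $[s,\gamma,r]$ with $r\in S$ and stack $\gamma w$, then $\rho(x)$ has configuration $(r,w)$.
So the $\ret$-edges also obey their rules, and $G(t)\in\sem\M$.

Conversely, let $G\in\sem\M$ and fix its configurations.
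Let $\rho'(x)$ be the first later node of the thread of $x$ with a shorter stack, if there is one.
If $x$ has configuration $(s,\gamma w)$, then $\rho'(x)$, if defined, has a configuration $(q,w)$.
Give $x$ the symbol $[s,\gamma,q]$, with $q=*$ if $\rho'(x)$ is undefined.
Stack length rises by one at calls and falls by one at returns, which gives the following facts.
\begin{itemize}
\item At the first node of a thread, $\rho'$ is undefined.
\item If $x\to^\intern y$, then $\rho'(y)=\rho'(x)$. If $x\to^\ret y$, then $\rho'(x)=y$.
\item If $x\to^\call y$ and $x\curvearrowright z$, then $\rho'(y)=z$ and $\rho'(z)=\rho'(x)$.
\item If $x\to^\call y$ has no matching return, then $\rho'(x)$ and $\rho'(y)$ are undefined.
\end{itemize}
Take the $\intern$-, $\call$-, $\spawn$- and $\curvearrowright$-successors of a node as its children.
By these facts, each node and its children fit a production.
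The relation $\curvearrowright$ enters only targets of $\ret$-edges.
It enters each of them exactly once, from the last earlier node of the thread with a stack of the same length.
So every node except $v_0$ is the child of exactly one earlier node, and we obtain a derivation $t$.
The same facts give $\rho=\rho'$ by induction from the root, whence $G(t)=G$.
Finally, the distance from $x$ to $\rho'(x)$ in $G$ decreases when we pass from a returning node to a returning child, so $t$ is proper.
\qed
\end{proof}

\section{A Game for Grammars with Ordinal Registers}\label{sec:game}

This section is independent of DPNs and NTL.

\textbf{Ordinal grammars.}
Give every node of a derivation $k\ge2$ \emph{registers}, numbered $1,\dots,k$.
The \emph{family} of a node consists of its own registers and those of its children.
A \emph{constraint} is a Boolean combination of comparisons $u\le v$ between registers.
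An \emph{ordinal grammar} is a grammar with a constraint on the family for each production and an initial constraint on the registers of the root.
A derivation is \emph{solvable} if ordinals can be assigned to all its registers so that all constraints hold.
Whether a constraint holds depends only on the \emph{order type} of the values, that is, on the total preorder they induce on the registers.

\textbf{The game.}
Eve builds a derivation together with order types, while Adam selects a branch.
Eve's positions are triples $(A,\tau,\ell)$ of a symbol, an order type of $k$ registers and a list $\ell=(u_1,\dots,u_k)$ of these registers in some order.
In an initial move, she chooses a $\tau$ satisfying the initial constraint, and play continues with the start symbol and the list $(1,\dots,k)$.

At $(A,\tau,\ell)$, Eve chooses a production for $A$ and an order type $\preceq$ of its family that extends $\tau$ and satisfies its constraint.
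Adam then chooses a child.
The next position consists of the child's symbol, the restriction of $\preceq$ to the child's registers, and a list defined as follows.

The \emph{heir} of $u_i$ is the $\preceq$-greatest register $v$ of the child with $v\preceq u_i$, if there is one.
Ties are broken by register number.
If $v\prec u_i$, we say that $u_i$ \emph{drops}.
The index $i$ \emph{survives} if $u_i$ has an heir that is not the heir of any $u_j$ with $j<i$.
The new list consists of the heirs at the surviving indices, in the order of these indices, followed by the child's other registers in numerical order.
Eve's moves have priority $2k+2$, and Adam's move has priority
\[
\min\bigl(\{2i\mid i\text{ does not survive}\}\cup\{2i+1\mid u_i\text{ drops}\}\cup\{2k+2\}\bigr).
\]
A \emph{lineage} of a play is an infinite sequence of registers that starts in any round and always passes to the heir.

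\begin{lemma}\label{lem:lineage}
Adam wins an infinite play iff some lineage drops infinitely often.
\end{lemma}

\begin{proof}
Suppose the least priority occurring infinitely often is $2i+1$.
From some round on, the indices $1,\dots,i$ always survive.
The $i$th entries of the lists then form a lineage, which drops whenever the priority is $2i+1$.

Conversely, the index of a lineage in the list never increases, and it stays at $i$ only if $1,\dots,i$ all survive.
So it is eventually a constant $i$, and from then on no even priority below $2i+1$ occurs.
Each further drop of the lineage produces a priority of at most $2i+1$.
If there are infinitely many drops, Adam wins.
\qed
\end{proof}

\begin{theorem}\label{thm:game}
Whether an ordinal grammar $\Gr$ with $k$ registers has a solvable derivation can be decided in time $(|\Gr|\cdot k^k)^{O(k)}$.
If it has one, then it has a regular one.
\end{theorem}

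\begin{proof}
There are $k!$ lists and at most $(3k)^{3k}$ order types of a family.
By Proposition~\ref{prop:parity}, the game can be built and solved in the stated time.
Given a solvable derivation, Eve plays its productions and the order types of a solution.
She is never stuck, and no lineage of ordinals drops infinitely often.
So she wins by Lemma~\ref{lem:lineage}.

Now suppose that Eve wins.
Unfolding a positional winning strategy against all choices of Adam gives a regular derivation $t$ with an order type on each family.
It remains to realise these order types by ordinals.
The types chosen at a node and at its child agree on the child's registers.
Since $\mathbb Q$ is dense and has no endpoints, we can first realise all of them by \emph{rational} values $\val(u)$, working from the root downwards.
Write $u\rightsquigarrow v$ if $u$ and $v$ lie in a common family and $\val(u)\ge\val(v)$.

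\smallskip\noindent
\emph{Claim. On no $\rightsquigarrow$-path does the value decrease infinitely often.}
\smallskip

Suppose that $P$ is such a path.
We first find a branch along which values descend.
Since values never increase on $P$, it visits each register only finitely often.
Moreover, $P$ can enter or leave the subtree of a node $y$ only at a register of $y$.
So if $P$ eventually stays in the subtree of $x$, then after its last visit to the family of $x$ it stays in the subtree of one child.
This determines an infinite branch $x_0,x_1,\dots$ from the root.
For all large $n$, the path starts outside the subtree of $x_n$ and first enters it at a register of $x_n$.
Let $b_n$ be the value of this register.
The entry times increase strictly with $n$, so $(b_n)$ is non-increasing and not eventually constant.

Call a rational \emph{permanent} if it is the value of some register of $x_n$ for all large $n$.
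There are at most $k$ permanent values.
Each of them is either below all $b_n$, or strictly above $b_n$ for all large $n$.
Hence there is an $N$ such that no interval $[b_n,b_N]$ with $n\ge N$ contains a permanent value.
Start at a register of $x_N$ with value $c_N=b_N$ and follow heirs along the branch.
If the current value $c_n$ lies in $[b_n,b_N]$, then $x_{n+1}$ has a register of value $b_{n+1}\le c_n$.
So the heir exists, and its value $c_{n+1}$ lies in $[b_{n+1},b_N]$.
We obtain a lineage none of whose values is permanent.
It therefore drops infinitely often.
By Lemma~\ref{lem:lineage}, Adam wins the play along this branch, a contradiction.
This proves the claim.

By the claim, well-founded recursion defines ordinals
\[
o(u)=\sup\{o(v)+1\mid u\rightsquigarrow^*v\text{ and }\val(v)<\val(u)\}.
\]
If $u\rightsquigarrow v$, then $o(u)\ge o(v)$, and the inequality is strict if $\val(u)>\val(v)$.
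So $o$ and $\val$ have the same order type on every family, and $t$ is solvable.
\qed
\end{proof}

\section{Model Checking and Satisfiability}\label{sec:main}

It remains to store a marking in the registers.
A node gets access to the tables of distant nodes by carrying copies of them.

\textbf{An ordinal grammar for a DPN and a formula.}
We extend $\Gr_\M$ to an ordinal grammar $\Gr_{\M,\varphi}$.
A node $x$ stores an ordinal $h(x)$, a table $\sigma_x$, and three further tables $\sigma_x^\kappa,\sigma_x^\rho,\sigma_x^\pi$, each of which may be flagged as absent.
A flag, for absence or for the signature $\infty$, is encoded by the equality of two extra registers.
Thus $k=O(|\varphi|^2)$ registers suffice, and comparisons of signatures are constraints of polynomial size.
The constraint of the production at $x$ requires the following.
\begin{enumerate}
\item[(a)] If $x$ is returning, then $h(y)<h(x)$ for each returning child $y$.
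\item[(b)] The three further tables of each child are copied as the pointers are in Table~\ref{tab}, a dash meaning absent.
For example, $(\sigma_y^\kappa,\sigma_y^\rho,\sigma_y^\pi)=(\sigma_x,\sigma_z,\sigma_x^\pi)$ in (M).
\item[(c)] The validity conditions hold at $x$, except those for $\bigcirc^\uparrow$ and its dual.
\item[(d)] The conditions for $\bigcirc^\uparrow$ and its dual hold at the target of each edge of $G(t)$ leaving $x$.
\end{enumerate}
Conditions (c) and (d) are expressed within the family as follows.
The production determines each of $\Succ_g(x)$, $\Succ_a(x)$ and $\Succ_c(x)$ to be a child, or $\rho(x)$, or undefined.
For the tables of $\rho(x)$, $\Succ_-(x)$ and $\Succ_p(x)$ we use $\sigma_x^\rho$, $\sigma_x^\kappa$ and $\sigma_x^\pi$, reading absence as undefinedness.
In (d), $\Succ_\uparrow$ of the target is undefined for a $\spawn$-edge and is $x$ otherwise.

The initial constraint says that the three further tables of the root are absent, that the conditions for $\bigcirc^\uparrow$ and its dual hold there with $\Succ_\uparrow$ undefined, and that $\sigma_{v_0}(\varphi)\ne\infty$.
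The size of $\Gr_{\M,\varphi}$ is polynomial in $|\M|$ and $|\varphi|$.

\begin{lemma}\label{lem:reduction}
A derivation $t$ of $\Gr_{\M,\varphi}$ is solvable iff it is proper and $G(t)\models\varphi$.
\end{lemma}

\begin{proof}
Condition (a) forces $t$ to be proper.
For proper $t$, it is met by taking $h(x)$ to be the size of the segment of $x$.
So let $t$ be proper.
By induction from the root, (b) and the initial constraint make the further tables at $x$ exactly the tables of $\kappa(x)$, $\rho(x)$ and $\pi(x)$.
By Lemma~\ref{lem:deriv}, (c) and (d) thus refer to the correct successors.
Every node other than the root is the target of an edge.
So the remaining constraints say precisely that $\sigma$ is a valid marking with $\sigma_{v_0}(\varphi)\ne\infty$, and Lemma~\ref{lem:sig} applies.
\qed
\end{proof}

\textbf{A common lower bound.}
In \cite{LMOG}, hardness is inherited from \cite{BEM} and \cite{Boz}.
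Since spawning provides branching, the usual encoding of alternating computations handles both problems directly.

\begin{lemma}\label{lem:hard}
Model checking and graph satisfiability are $\EXPTIME$-hard.
\end{lemma}

\begin{proof}
Alternating polynomial space equals $\EXPTIME$ \cite{CKS}.
Fix such a machine for an $\EXPTIME$-hard language, and an input.
Configurations are words $C$ of polynomial length $n$ over a fixed alphabet $\Sigma$.
Each has two successors $C^0,C^1$, given by local functions $C^j_i=\delta_j(C_{i-1},C_i,C_{i+1})$ with indices modulo $n$.
The accepting configurations form the least set containing the final ones, those with two accepting successors, and the existential ones with an accepting successor.

Use $\Sigma$ as the set of propositions and put
\[
\at_{i,e}=(\bigcirc^g)^{i-1}\Bigl(e\land\bigwedge_{e'\ne e}\lnot e'\Bigr),\qquad
N_0=(\bigcirc^g)^n,\qquad N_1=(\bigcirc^g)^{n-1}\bigcirc^c.
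\]
A node \emph{spells} $C$ if it satisfies $\at_{i,C_i}$ for $i=1,\dots,n$.
Let $\mathit{init}$, $\mathit{fin}$ and $\mathit{ex}$ be Boolean combinations of the $\at_{i,e}$ saying that the initial configuration is spelled, that the state is final, and that it is existential.
Let $\mathit{step}$ be the conjunction of all formulae
$(\at_{i-1,e}\land\at_{i,e'}\land\at_{i+1,e''})\to N_j\,\at_{i,\delta_j(e,e',e'')}$.
At a node spelling $C$, it says that each $N_j$ leads to a node spelling $C^j$.
Define the polynomial-size formula
\[
\varphi=\mathit{init}\land\mu X.\Bigl(\mathit{fin}\lor\bigl(\mathit{step}\land((N_0X\land N_1X)\lor(\mathit{ex}\land(N_0X\lor N_1X)))\bigr)\Bigr).
\]
In any execution graph, the set of nodes that spell no non-accepting configuration is closed under the body of the fixpoint, and so contains the least fixpoint.
Hence the input is accepted if $\varphi$ is satisfiable.

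Let $\M$ have one control location, which we omit, and stack symbols $(e,i)$ labelled $\{e\}$ for $e\in\Sigma$ and $1\le i\le n$.
Its rules are all $(e,i)\to(e',i+1)$ and all $(e,n)\to(e',1)\triangleright(e'',1)$.
It starts with $(e,1)$, where $e$ is the first letter of the initial configuration.
One of its graphs spells out the entire computation tree.
If the input is accepted, this graph satisfies $\varphi$, by induction on the definition of acceptance.
So acceptance, satisfiability of $\varphi$ and $\M\not\models\lnot\varphi$ are equivalent.
Both claims follow, as $\EXPTIME$ is closed under complement.
\qed
\end{proof}

\textbf{Complexity of the decision problems.}
We can now derive the three theorems of \cite{LMOG} on these problems.

\begin{theorem}\label{thm:mc}
Model checking DPNs against NTL is $\EXPTIME$-complete, and it is in $\PTIME$ for every fixed formula.
\end{theorem}

\begin{proof}
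By Lemmas~\ref{lem:deriv} and~\ref{lem:reduction}, $\M\not\models\varphi$ iff $\Gr_{\M,\lnot\varphi}$ has a solvable derivation.
Theorem~\ref{thm:game} decides this in time $(|\M|\cdot k^k)^{O(k)}$ with $k=O(|\varphi|^2)$.
Hardness is Lemma~\ref{lem:hard}.
\qed
\end{proof}

For satisfiability, we use DPNs that can do everything.
Let $P$ be the set of propositions in $\varphi$; the others can be ignored.
The DPN $\M_s$ has control locations $2^P\times\{0,1\}$, labelled by their first component, initial location $s$, and a single stack symbol $\gamma$.
It has all possible rules from locations with second component $1$, and no other rules.
Every execution graph over $P$ belongs to some $\sem{\M_s}$.
To see this, give a node $x$ the location $(l(x),0)$ if it is a leaf and $(l(x),1)$ otherwise.
Give it the stack $\gamma^{j+1}\bot$, where $j$ is the number of calls minus the number of returns before $x$ in its thread.
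By Lemmas~\ref{lem:deriv} and~\ref{lem:reduction},
\begin{equation}\label{eq:sat}
\varphi\text{ is graph satisfiable}\iff\text{some }\Gr_{\M_s,\varphi}\text{ has a solvable derivation}.
\end{equation}

\begin{theorem}\label{thm:equiv}
An NTL formula is graph satisfiable iff it is DPN satisfiable.
\end{theorem}

\begin{proof}
If $\M\models\varphi$ and $G\in\sem\M$, then $G\models\varphi$.
Conversely, let $\varphi$ be graph satisfiable.
By \eqref{eq:sat}, Theorem~\ref{thm:game} and Lemma~\ref{lem:reduction}, there is a regular proper derivation $t$ with $G(t)\models\varphi$.
Write $t_x$ for its subtree at $x$.
Let $\M'$ have one control location $\bullet$, omitted from rules, and the finitely many $t_x$ as stack symbols.
The initial symbol is $t$, and $t_x$ is labelled $l(x)$.
According as the production at $x$ is of type (I), (S), (M), (P) or (R), the only rule for $t_x$ is
\[
t_x\to t_y,\qquad t_x\to t_y\triangleright t_z,\qquad t_x\to t_yt_z,\qquad t_x\to t_yt_y\qquad\text{or}\qquad t_x\to\varepsilon.
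\]
For (E) there is no rule.
Relabel each node $x$ by $[\bullet,t_x,\bullet]$ if it is returning and by $[\bullet,t_x,*]$ otherwise.
This gives a proper derivation of $\Gr_{\M'}$ with the same graph, so $G(t)\in\sem{\M'}$ by Lemma~\ref{lem:deriv}.
As $\M'$ is deterministic, it generates no other graph.
Hence $\M'\models\varphi$.
\qed
\end{proof}

\begin{theorem}
Both satisfiability problems for NTL are $\EXPTIME$-complete.
\end{theorem}

\begin{proof}
There are $2^{O(|\varphi|)}$ grammars in \eqref{eq:sat}, each of size $2^{O(|\varphi|)}$ and with $O(|\varphi|^2)$ registers.
Theorem~\ref{thm:game} therefore decides graph satisfiability in exponential time.
Hardness is Lemma~\ref{lem:hard}, and Theorem~\ref{thm:equiv} transfers both bounds to DPN satisfiability.
\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

We have obtained the upper bounds for NTL from one parity game.
Signatures turn the formula into local comparisons of ordinals, one more ordinal makes the predicted returns happen, and copying three tables takes care of navigation.
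Once the order type of these ordinals is part of the game, it suffices to watch greedy chains.
Since Theorem~\ref{thm:game} concerns arbitrary grammars, it may also be useful for fixpoint logics over other structures generated with a bounded number of pointers.

\appendix
\section{Proofs from Section~\ref{sec:logic}}\label{app}

\noindent\textbf{Proof of Lemma~\ref{lem:sig}.}
Suppose that $G\models\varphi$.
For a tuple $\alpha$ of ordinals, define $\mathcal V_\alpha(X_1),\dots,\mathcal V_\alpha(X_m)$ in this order.
Let $F(Y)$ be the value of $\psi_i$ when $X_i$ denotes $Y$ and the earlier variables have their values under $\mathcal V_\alpha$.
If $X_i$ is bound by $\nu$, let $\mathcal V_\alpha(X_i)$ be the greatest fixpoint of $F$.
Otherwise let it be $F^{\alpha_i}$, where $F^\xi=\bigcup_{\eta<\xi}F(F^\eta)$ are the approximants that increase to the least fixpoint.
Note that $F$ depends only on $\alpha_1,\dots,\alpha_{i-1}$.

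Let $\sigma_x(\psi)$ be the least $\alpha$ with $x\in\sem\psi_{\mathcal V_\alpha}$, or $\infty$ if there is none.
Then $\sigma_{v_0}(\varphi)\ne\infty$, and the conditions for literals, connectives and next operators follow directly from the semantics.
If $x\in\sem{\fp(X_i)}_{\mathcal V_\alpha}$, then $x\in\mathcal V_\beta(X_i)$, where $\beta$ is $\alpha$ with a sufficiently large $i$th entry.
So $\sigma_x(X_i)\le_{i-1}\alpha$.
If $x\in\mathcal V_\alpha(X_i)$, then $x\in\sem{\psi_i}_{\mathcal V_\beta}$, where $\beta=\alpha$ in the case of $\nu$, and $\beta$ is $\alpha$ with a suitable smaller $i$th entry in the case of $\mu$.
This gives the condition for $X_i$.

Conversely, let $\sigma$ be valid.
For a tuple $\alpha$, put $\mathcal U_\alpha(X_i)=\{y\mid\sigma_y(X_i)\le_i\alpha\}$.
It suffices to show, by induction on $\psi$, that for all nodes $x$ and tuples $\alpha$,
\[
\sigma_x(\psi)\le\alpha\quad\text{implies}\quad x\in\sem\psi_{\mathcal U_\alpha}.
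\]
For variables this holds by definition.
For literals, connectives and next operators it follows from validity and the induction hypothesis.
For $\psi=\fp(X_i)$, put
\[
F(Y)=\sem{\psi_i}_{\mathcal U_\alpha[X_i\mapsto Y]}\qquad\text{and}\qquad W=\{y\mid\sigma_y(X_i)\le_{i-1}\alpha\}.
\]
Validity gives $x\in W$.
Let $y\in W$ and $\beta=\sigma_y(\psi_i)$.
Then $\beta\le_i\sigma_y(X_i)\le_{i-1}\alpha$.
Hence $\mathcal U_\beta(X_j)\subseteq\mathcal U_\alpha(X_j)$ for $j<i$, and $\mathcal U_\beta(X_i)\subseteq W$.
The induction hypothesis and monotonicity give
\[
y\in\sem{\psi_i}_{\mathcal U_\beta}\subseteq F(\mathcal U_\beta(X_i)).
\]
In the case of $\nu$, this shows $W\subseteq F(W)$, so $W$ lies in the greatest fixpoint of $F$.
In the case of $\mu$, every $z\in\mathcal U_\beta(X_i)$ satisfies $\sigma_z(X_i)\le_i\beta<_i\sigma_y(X_i)$.
Well-founded induction along $<_i$ then shows that every $y\in W$ lies in the least fixpoint of $F$.
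In both cases, $x\in\sem\psi_{\mathcal U_\alpha}$.
\qed

\end{document}
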